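\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}

\title[Primitive sets by size]{Counting the primitive subsets of $\{1,2,\ldots,n\}$ by size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q(n,k)$ be the number of $k$-element primitive subsets of $\{1,2,\ldots,n\}$. We show that $\log Q(n,k)=n\,s(k/n)+O(n^{1/2+\epsilon})$ for a strictly concave function $s$, at every positive density up to the maximum $1/2$, and we give an asymptotic formula for $Q(n,k+1)/Q(n,k)$. Almost all primitive subsets have $vn+O(n^{1/2+\epsilon})$ elements for a computable constant $v$, which answers a question of McNew. We also prove his submultiplicativity conjecture and answer his question on geometric progressions with rational ratio.
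\end{abstract}

\maketitle

\section{Previous work on the sizes of primitive sets}

A set of positive integers is \textit{primitive} if none of its elements divides another. Write $Q(n)$ for the number of primitive subsets of $[1,n]$, and $Q(n,k)$ for the number of these with exactly $k$ elements. The possible sizes are $0\le k\le\lceil n/2\rceil$.

Cameron and Erd\H{o}s \cite{CE} conjectured in 1990 that $Q(n)^{1/n}$ tends to a limit $\alpha$, and Angelo \cite{An} proved this. Liu, Pach and Palincza \cite{LPP} and McNew \cite{Mc} showed independently that $\alpha$ is computable, and that $Q(n,\lceil n/2\rceil)^{1/n}$ tends to a computable limit $\beta$. Together their computations give
\begin{equation}\label{eq:oldalpha}
1.572939<\alpha<1.574445 .
\end{equation}
McNew estimated the logarithms of both counts with the error term
\begin{equation}\label{eq:olderror}
O\left(n\exp\left(-(1-\epsilon)\sqrt{\log n\log\log n}\right)\right).
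\end{equation}

He also raised the problem of counting the primitive sets of other sizes. For the median $\nu(n)$ of the sizes he proved that, for large $n$,
\[0.168153n<\nu(n)<0.417739n,\]
and he asked \cite[Question 1]{Mc} whether $\nu(n)/n$ tends to a computable limit.

More recently Davis \cite{Da} observed that McNew's method still applies when a set $A$ is counted with weight $e^{t|A|}$. For fixed $t$, the logarithm of the weighted count is $n\psi(t)$ up to the error \eqref{eq:olderror}, where $\psi$ is convex. This does not determine the distribution of sizes. A corner of $\psi$, that is, a phase transition, would leave $Q(n,k)$ undetermined on a whole interval of densities $k/n$, and a corner at $t=0$ would leave the median undetermined.

\section{Results and further applications}

We show that there is no such transition, and count the primitive sets of every positive density with a power saving.

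\begin{theorem}\label{thm:count}
There is a continuous, strictly concave function $s$ on $[0,\frac12]$, continuously differentiable on $(0,\frac12)$, such that for any $\delta,\epsilon>0$,
\[\log Q(n,k)=n\,s(k/n)+O_{\delta,\epsilon}\left(n^{1/2+\epsilon}\right)\qquad(\delta n\le k\le n/2).\]
It satisfies $s(0)=0$, $\max s=\log\alpha$ and $s(\frac12)=\log\beta$.
\end{theorem}

The same function describes the change in $Q(n,k)$ from one size to the next.

\begin{theorem}\label{thm:ratio}
For any $\delta,\epsilon>0$, uniformly for $\delta n\le k\le(\frac12-\delta)n$,
\[\frac{Q(n,k+1)}{Q(n,k)}=e^{s'(k/n)}+O_{\delta,\epsilon}\left(n^{-1/2+\epsilon}\right).\]
\end{theorem}

Let $v$ be the point at which $s$ is largest. The next result answers both parts of McNew's question.

\begin{theorem}\label{thm:median}
For any $\epsilon>0$, all but a proportion $O_\epsilon(n^{-10})$ of the primitive sets $A\subseteq[1,n]$ satisfy
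\[\bigl||A|-vn\bigr|\le n^{1/2+\epsilon},\]
and the exponent $\frac12$ here cannot be lowered. In particular
\[\nu(n)=vn+O_\epsilon\left(n^{1/2+\epsilon}\right),\]
and the same holds for the mean and for every mode. The constant $v$ is effectively computable.
\end{theorem}

These results follow from a theorem about random primitive sets. For a finite set $S$ of positive integers and a real number $t$, put
\[Z_S(t)=\sum_{\substack{A\subseteq S\\ A\text{ primitive}}}e^{t|A|}.\]
Let $\PP_S$ give each primitive set $A\subseteq S$ the probability $e^{t|A|}/Z_S(t)$, and let $\EE_S$ be the corresponding expectation. This is the hard-core model on the divisor graph of $S$, and $t=0$ is the uniform distribution. When $S=[1,n]$ we write $Z_n$, $\PP_n$ and $\EE_n$.

\begin{theorem}[Main Theorem]\label{thm:main}
The limit $\psi(t)=\lim_{n\to\infty}\frac1n\log Z_n(t)$ exists and is continuously differentiable on $\mathbb R$. For any $\epsilon>0$ and any real $t_0$, the following hold uniformly for all $t\ge t_0$, with effective implied constants.
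\begin{enumerate}
\item[(i)] $\log Z_n(t)=n\psi(t)+O\left((1+|t|)n^{1/2+\epsilon}\right)$.
\item[(ii)] $\EE_n|A|=n\psi'(t)+O\left(n^{1/2+\epsilon}\right)$.
\item[(iii)] $\PP_n\left(\bigl||A|-n\psi'(t)\bigr|>n^{1/2+\epsilon}\right)\ll n^{-10}$.
\item[(iv)] $\PP_n\left(A\text{ has an element}\le n/(\log n)^{2+\epsilon}\right)\ll n^{-10}$.
\end{enumerate}
\end{theorem}

The heart of the proof is (iv). A small element of $A$ excludes many multiples, but this costs nothing if those multiples are likely to be excluded by other elements anyway. We handle this with a correlation inequality for primitive sets that holds for every $t$ (Lemma \ref{lem:corr}), together with the symmetry $m\mapsto b^2/m$ of the divisors of a square. Once the small integers are gone, the divisor graph splits into independent blocks.

The correlation inequality also settles \cite[Conjecture 1]{Mc}. Let $g(1)=1$, and let $g(n)=Q(n)/Q(n-1)-1$ for $n>1$.

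\begin{theorem}\label{thm:submult}
We have $g(mn)\le g(n)$ for all $m,n\ge1$, and $g(mn)\le g(m)g(n)$ whenever $(m,n)=1$.
\end{theorem}

McNew \cite[Section 5]{Mc} computed an upper bound for $\alpha$ conditional on this statement. His computation, which we have not repeated, now improves \eqref{eq:oldalpha} unconditionally to
\[1.572939<\alpha<1.573487.\]

The remaining problem posed in that paper \cite[Question 2]{Mc} concerns sets with no 3-term geometric progression of \textit{rational} ratio. Let $G^*(n)$ be the largest size of such a subset of $[1,n]$, and let $H^*(n)$ be the number of them. It follows from \cite{McGP} that $G^*(n)/n$ converges. The question asks for an error term and for a count, and our sieve lemma gives both.

\begin{theorem}\label{thm:gp}
There are effectively computable constants $b^*$ and $\theta^*$ such that, for any $\epsilon>0$, both $G^*(n)-b^*n$ and $\log H^*(n)-n\log\theta^*$ are
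\[O_\epsilon\left(n\exp\left(-\left(\tfrac1{\sqrt2}-\epsilon\right)\sqrt{\log n\log\log n}\right)\right).\]
\end{theorem}

We give the applications first, and prove the main theorem in Section \ref{sec:proof}. Throughout, $n$ is large and $p$ denotes a prime. An integer is \textit{$y$-smooth} if all its prime factors are at most $y$, and \textit{$y$-rough} if all exceed $y$; the integer $1$ is both. We write $\Psi(x,y)$ for the number of $y$-smooth integers up to $x$, and
\[\zeta(\sigma,y)=\prod_{p\le y}(1-p^{-\sigma})^{-1}.\]
We will use Hoeffding's inequality \cite{Ho}: a sum of independent random variables with values in $[0,b_i]$ differs from its mean by more than $h$ with probability at most $2\exp(-2h^2/\sum b_i^2)$.

\section{Counting primitive sets of a given size}\label{sec:size}

To pass from the main theorem to a single size $k$ we need two comparisons between neighboring sizes. The first is precise, but requires $t$ to be bounded.

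\begin{lemma}\label{lem:ratio}
Uniformly for $t$ in a bounded set and integers $k$ with $|k-n\psi'(t)|\le1$,
\[\frac{Q(n,k+1)}{Q(n,k)}=e^{-t}+O_\epsilon\left(n^{-1/2+\epsilon}\right).\]
\end{lemma}

\begin{proof}
We may suppose $\epsilon$ is small. The only primitive set containing $1$ is $\{1\}$, which has negligible probability by (iv). So (iii) also holds for $\PP=\PP_{[2,n]}$, and we work with this measure.

There are $R\asymp n/\log n$ primes in $(n/2,n]$, and they are isolated in the divisor graph of $[2,n]$. The number $X$ of them in $A$ is therefore binomial, with parameters $R$ and $\rho=e^t/(1+e^t)$, and is independent of $Y=|A|-X$. By (iii) and Hoeffding's inequality, with probability at least $\frac12$,
\[|k-Y-\rho R|\le3n^{1/2+\epsilon}.\]
In particular $k\ge2$, so the set $\{1\}$ contributes to neither count. Stirling's formula gives $\PP(X=j)\ge\exp(-O(n^{2\epsilon}\log n))$ whenever $|j-\rho R|\le4n^{1/2+\epsilon}$. By independence, each of the events $|A|=k$ and $|A|=k+1$ has probability at least $\exp(-n^{3\epsilon})$. On the other hand,
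\[\PP\left(|X-\rho R|>n^{1/2+2\epsilon}\right)\le2\exp(-2n^{4\epsilon}).\]

Let $x_j$ be the average of $X$ over the primitive sets of size $j$. These bounds show that $x_k$ and $x_{k+1}$ are both $\rho R+O(n^{1/2+2\epsilon})$. Counting in two ways the pairs of primitive sets, of sizes $k$ and $k+1$, that differ by one of our primes gives
\[Q(n,k)(R-x_k)=Q(n,k+1)\,x_{k+1}.\]
Since $(1-\rho)/\rho=e^{-t}$, the lemma follows with $3\epsilon$ in place of $\epsilon$.
\end{proof}

The second comparison is crude, but holds up to the maximum size.

\begin{lemma}\label{lem:push}
Let $y\ge2$, and let $q_k$ count the $k$-element primitive subsets of $(n/y,n]$. For $0\le k<\lceil n/2\rceil$,
\[q_{k+1}\le nq_k\qquad\text{and}\qquad q_k\le n^{y^3+1}q_{k+1}.\]
\end{lemma}

\begin{proof}
The first bound follows by deleting an element. For the second, write the elements of a primitive set $A$ as $u2^{j(u)}$ with $u$ odd. The odd parts $u$ are distinct, and primitivity says exactly that $j(u)>j(u')$ whenever both occur and $u$ is a proper divisor of $u'$.

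Suppose $A$ is counted by $q_k$. Let $m\le n$ be the least odd number that does not occur as an odd part, and choose $J$ with $n/2<m2^J\le n$. We insert the element $m2^J$. For each occurring $u$ that divides $m$, we also replace $j(u)$ by
\[\max\{j(u),\,J+\Omega(m/u)\},\]
where $\Omega$ counts prime factors with multiplicity. For odd $d$ we have $2^{\Omega(d)}\le d^{2/3}$, so with $d=m/u$,
\begin{equation}\label{eq:push}
u\,2^{J+\Omega(d)}\le n\,d^{-1/3}.
\end{equation}
Hence the new set lies in $(n/y,n]$.

To see that it is primitive, let $u$ be a proper divisor of $u'$, both being odd parts of the new set. If $u'=m$, the exponent of $u$ now exceeds $J$. If $u=m$, then $u'\ge3m$ forces $j(u')<J$. If $u'$ is a proper divisor of $m$, both entries of the maximum are larger for $u$ than for $u'$. In the remaining case the exponent of $u'$ is unchanged, and that of $u$ has not decreased.

Every element of $A$ exceeds $n/y$, so by \eqref{eq:push} the element with odd part $m/d$ can move only if $d<y^3$. We can thus recover $A$ from its image by naming $m$ and at most $y^3$ integers up to $n$.
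\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:count} and \ref{thm:ratio}]
We first describe $\psi'$. It is nondecreasing, as each $\log Z_n$ is convex. If $\psi'(t)=\psi'(t')$, then Lemma \ref{lem:ratio} with $k=\lfloor n\psi'(t)\rfloor$ gives $e^{-t}=e^{-t'}$. So $\psi'$ is strictly increasing. Each integer lies in $A$ with probability at most $e^t$, and $|A|\le\lceil n/2\rceil$, so (ii) gives $0\le\psi'(t)\le\min\{e^t,\frac12\}$.

Now take $y=(\log n)^3$ in Lemma \ref{lem:push} and put $T=2(\log n)^{10}$. Then
\begin{equation}\label{eq:lip}
|\log q_k-\log q_{k'}|\le T|k-k'|\qquad(0\le k,k'\le\lceil n/2\rceil).
\end{equation}
If $t\ge2T$, the weights $q_ke^{tk}$ grow by a factor of at least $e^T$ at each step. By (iv), $|A|=\lceil n/2\rceil$ with probability $1-O(n^{-10})$, and (ii) then gives $\psi'(t)\ge\frac12-O(n^{-1/4})$. For a given large $t$ we choose $n$ as large as possible with $2T\le t$, and obtain
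\begin{equation}\label{eq:decay}
0\le\tfrac12-\psi'(t)\ll\exp(-t^{1/11})\qquad(t\ge1).
\end{equation}
Thus $\psi'$ is an increasing homeomorphism from $\mathbb R$ onto $(0,\frac12)$.

Define
\[s(\kappa)=\inf_{t\in\mathbb R}\bigl(\psi(t)-\kappa t\bigr)\qquad(0\le\kappa\le\tfrac12).\]
Since $\max\{0,t/2\}\le\psi(t)\le\log(1+e^t)$, this is finite and $s(0)=0$. It is concave and upper semicontinuous, hence continuous. For $0<\kappa<\frac12$ the infimum is attained at the unique $t$ with $\psi'(t)=\kappa$, and $s'(\kappa)=-t$. So $s$ is strictly concave and continuously differentiable on $(0,\frac12)$. Its maximum is $\psi(0)=\log\alpha$, attained at $v=\psi'(0)$. Theorem \ref{thm:ratio} is now a restatement of Lemma \ref{lem:ratio}.

Let $\kappa=k/n\in[\delta,\frac12]$. If $\kappa<\frac12$, choose $t$ with $\psi'(t)=\kappa$. As $\frac12-\kappa\ge\frac1{2n}$, our bounds on $\psi'$ give $\log\delta\le t\le(\log n)^{12}$. If $\kappa=\frac12$, take $t=(\log n)^{12}$. In either case, using \eqref{eq:decay} for the second,
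\[n\psi'(t)=k+O(1),\qquad n\psi(t)-kt=n\,s(\kappa)+O(1).\]
Trivially $Q(n,k)\le Z_n(t)e^{-tk}$. In the other direction, (iii) and (iv) provide some $k'=k+O(n^{1/2+\epsilon})$ with $q_{k'}e^{tk'}\ge Z_n(t)/(2n)$. By \eqref{eq:lip},
\[\log Q(n,k)\ge\log q_k\ge\log Z_n(t)-tk-O\left((T+|t|)n^{1/2+\epsilon}\right).\]
Inserting (i) in both bounds, and absorbing the powers of $\log n$ into $n^\epsilon$, proves the estimate of Theorem \ref{thm:count}. Its case $k=n/2$ shows that $s(\frac12)=\log\beta$.
\end{proof}

\section{The size of a typical primitive subset}

\begin{proof}[Proof of Theorem \ref{thm:median}]
Since $v=\psi'(0)$, the first assertion is (iii) with $t=0$. It locates the median and the mean. It also locates every mode, because a mode accounts for a proportion at least $1/(n+1)$ of the sets.

The average size of a primitive subset of $[1,n]$ can be found by a finite computation. Dividing it by $n$ gives $v$ with the effective error $O(n^{-1/2+\epsilon})$, by (ii). So $v$ is computable.

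Finally, in the proof of Lemma \ref{lem:ratio} with $t=0$, the variable $X$ takes no value with probability more than $O(R^{-1/2})$. Conditioning on $Y$ gives $Q(n,k)\ll Q(n)\sqrt{(\log n)/n}$ for every $k$. An interval of length $n^{1/2-\epsilon}$ therefore contains the sizes of only $o(Q(n))$ primitive sets.
\end{proof}

\section{Submultiplicativity}

Call $V\subseteq S$ an \textit{up-set} of $S$ if it contains all multiples in $S$ of its elements, and a \textit{down-set} if it contains all their divisors in $S$. Let $\cE(V)$ be the event $A\cap V=\varnothing$. We will repeatedly use the identity
\[\PP_S(\,\cdot\mid\cE(V))=\PP_{S\setminus V}.\]

\begin{lemma}\label{lem:corr}
Let $t$ be any real number and let $V,W\subseteq S$.
\begin{enumerate}
\item[(a)] If $V$ and $W$ are both up-sets or both down-sets, then
\[\PP_S(\cE(V)\cap\cE(W))\ge\PP_S(\cE(V))\,\PP_S(\cE(W)).\]
\item[(b)] If $V$ is an up-set, $W$ is a down-set and $V\cap W=\varnothing$, the reverse inequality holds.
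\end{enumerate}
\end{lemma}

For $t=0$, part (a) is a case of the FKG inequality \cite{FKG}. For general $t$ we exchange components between two independent samples, a device used for the hard-core model by van den Berg and Steif \cite{BS}. We also need Harris's inequality \cite{Ha}: two nondecreasing functions of independent random bits have nonnegative covariance.

\begin{proof}
Take independent samples $A$ and $A'$ from $\PP_S$. Set
\[f_V=\mathbf 1[A\cap V=\varnothing]-\mathbf 1[A'\cap V=\varnothing],\]
and define $f_W$ likewise. The expectation of $f_Vf_W$ is twice the covariance of $\cE(V)$ and $\cE(W)$.

Condition on $A\cap A'$ and on the symmetric difference $\Delta$ of $A$ and $A'$. As $\Delta$ is a union of two primitive sets, it contains no divisibility chain of three elements. So each component of its divisor graph with more than one vertex is bipartite, with a \textit{lower part} and an \textit{upper part}. Every lower element divides an upper element, and every upper element is a multiple of a lower one.

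We regard an isolated vertex as a component with one part empty. For two up-sets we declare all isolated vertices upper, and for two down-sets we declare them all lower. In case (b) we declare an isolated vertex upper exactly when it lies in $V$. With these conventions, if one of the given up-sets meets the lower part of a component, it meets the upper part. If one of the given down-sets meets the upper part, it meets the lower part.

In each component, $A$ takes one part and $A'$ takes the other. Every such choice gives two primitive sets, since no element of $A\cap A'$ is adjacent to an element of $\Delta$. All choices have the same value of $|A|+|A'|$. They are therefore described by independent fair bits, one for each component, where the value $1$ means that $A$ takes the upper part.

The function $f_V$ is nonincreasing in these bits when $V$ is taken as an up-set, and nondecreasing when it is taken as a down-set. The same holds for $f_W$. Both have conditional mean zero, because flipping all the bits exchanges $A$ and $A'$. By Harris's inequality the conditional expectation of $f_Vf_W$ is nonnegative in case (a) and nonpositive in case (b).
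\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:submult}]
Take $t=0$. Then $g(n)$ is the probability that a random primitive subset of $[1,n-1]$ contains no divisor of $n$. We may suppose $m,n\ge2$.

Let $S=[1,mn-1]$. Let $D$ be the set of divisors of $mn$ in $S$, and let $W_m$ and $W_n$ be the sets of elements of $S$ not divisible by $m$ and by $n$, respectively. All three are down-sets. Since $S\setminus W_m=m\cdot[1,n-1]$, Lemma \ref{lem:corr}(a) gives
\[g(mn)=\PP_S(\cE(D))\le\PP_S(\cE(D)\mid\cE(W_m))=g(n).\]

Now suppose $(m,n)=1$ and put $D'=D\cap W_n$. The multiples of $m$ in $D'$ are exactly the numbers $md$ with $d$ a proper divisor of $n$. Hence
\[\PP_S(\cE(D'))\le\PP_S(\cE(D')\mid\cE(W_m))=g(n).\]
As $D'\subseteq W_n$, the lemma applied to $S\setminus D'$ also gives
\[\PP_S(\cE(D)\mid\cE(D'))\le\PP_S(\cE(D)\mid\cE(W_n))=g(m).\]
The product of the two left-hand sides is $g(mn)$.
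\end{proof}

\section{Geometric progressions with rational ratio}

A progression with rational ratio can involve large primes even when its terms are close together, so discarding the small integers does not split the problem into blocks. We discard the multiples of squares of large primes instead, and then apply Lemma \ref{lem:sieve} below.

\begin{proof}[Proof of Theorem \ref{thm:gp}]
For a finite set $S$, let $F(S)$ be either the largest size of a progression-free subset of $S$, or the base $2$ logarithm of the number of such subsets. Then $F(\varnothing)=0$, dilating $S$ does not change $F$, and adding an element raises $F$ by an amount between $0$ and $1$. Also $F$ is additive over any partition of $S$ in which each progression lies in a single part.

Remove from $[1,n]$ the $O(n/y)$ integers divisible by $p^2$ for some $p>y$. If three remaining integers satisfy $ac=b^2$, each prime $p>y$ divides all of them or none. So they have the same $y$-rough part. Writing $F_y(x)$ for the value of $F$ on the $y$-smooth integers up to $x$, we obtain
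\[F([1,n])=\sum_{r\ y\text{-rough}}F_y(n/r)+O(n/y).\]
Here the terms with $r$ not squarefree contribute at most the number of integers removed.

Let $N$ be large, and put
\[L=\sqrt{\log N\log\log N},\quad y=e^{L/\sqrt2},\quad u=\frac{\log N}{\log y},\quad\sigma=1-\frac{\log u}{\log y}.\]
By convexity $p^{1-\sigma}\le1+u\log p/\log y$ for $p\le y$. Mertens' estimates then give $\log\zeta(\sigma,y)\ll u+\log\log y=o(L)$. Also $N^\sigma=Nu^{-u}$, where $u\log u\sim L/\sqrt2$. By Lemma \ref{lem:sieve} there is a number $c_N$ such that
\[F([1,n])=c_Nn+O\left(Ne^{-(1/\sqrt2-\epsilon)L}\right)\qquad(n\le N).\]
So $F([1,n])/n$ varies by $O(e^{-(1/\sqrt2-\epsilon)L})$ on $N/2\le n\le N$. Summing over successive dyadic ranges shows that it converges at the stated rate, with $2\epsilon$ in place of $\epsilon$. All the bounds are effective, so the limit is computable.
\end{proof}

\section{Questions}

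Our method stops just short of a central limit theorem. The proof below writes $|A|$, outside a negligible event, as a sum of independent contributions from blocks. The largest block has slightly more than $\sqrt n$ elements, however, and we have not shown that its fluctuations are $o(\sqrt n)$.

\begin{question}
Is the size of a uniformly random primitive subset of $[1,n]$ asymptotically normal, with variance asymptotic to a constant times $n$?
\end{question}

Theorem \ref{thm:ratio} shows that $Q(n,k)$ increases at every fixed density in $(0,v)$ and decreases at every fixed density in $(v,\frac12)$. It does not decide what happens very close to $vn$ or to the two ends.

\begin{question}
Is the sequence $Q(n,k)$ unimodal in $k$ for all large $n$?
\end{question}

\section{Proof of the Main Theorem}\label{sec:proof}

This section uses Lemma \ref{lem:corr} and nothing else proved above. We first show that the bottom element of a long interval is rarely chosen. Put
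\[\lambda=e^t,\qquad\gamma=\min\left\{\frac12,\frac{\lambda}{1+\lambda}\right\}.\]

\begin{lemma}\label{lem:bottom}
Let $a\le n$, and let $J$ be the number of primes $p\le\sqrt{n/a}$ that do not divide $a$. Then
\[\PP_{[a,n]}(a\in A)\le(1-\gamma)^J.\]
\end{lemma}

\begin{proof}
Fix one of these primes $p$, put $b=ap$, and let
\[S_p=\{m:\ m\mid b^2,\ a\le m\le ap^2\}.\]
This is a down-set of $[a,n]$. The map $m\mapsto b^2/m$ permutes $S_p$, reverses divisibility and fixes $b$. So under $\PP_{S_p}$ the events ``$A$ contains a multiple of $b$'' and ``$A$ contains a divisor of $b$'' have the same probability, say $u$.

Let $w=\PP_{S_p}(b\in A)$. Both events occur exactly when $b\in A$. Neither occurs exactly when $b$ is absent and can be added to $A$, which has probability $w/\lambda$. Thus
\[2u-w+w/\lambda=1.\]
If $\lambda\ge1$ this gives $u\ge\frac12$. If $\lambda<1$, then $w\le u$ gives $u\ge\lambda/(1+\lambda)$. In both cases $u\ge\gamma$.

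Now list the primes as $p_1,\ldots,p_J$, and let $V_j$ be the set of multiples of $ap_j$ in $[a,n]$. If $a\in A$, all the events $\cE(V_j)$ occur. Conditioning on the first $j-1$ of them replaces $[a,n]$ by
\[S'=[a,n]\setminus(V_1\cup\cdots\cup V_{j-1}).\]
None of $p_1,\ldots,p_{j-1}$ divides $ap_j$, so $S_{p_j}\subseteq S'$. Both $S'\setminus S_{p_j}$ and $V_j\cap S'$ are up-sets of $S'$, and Lemma \ref{lem:corr}(a) gives
\[\PP_{S'}(\cE(V_j))\le\PP_{S'}\bigl(\cE(V_j)\mid\cE(S'\setminus S_{p_j})\bigr)=\PP_{S_{p_j}}(\cE(V_j))\le1-\gamma.\]
Multiplying these $J$ bounds proves the lemma.
\end{proof}

As in \cite{An,LPP,Mc}, we group integers by their rough part. Fix $y\ge2$ and, for real $x>0$, let
\[B(x)=\{d:\ x/y<d\le x,\ d\text{ is $y$-smooth}\}.\]
If one element of $(n/y,n]$ divides another, their ratio is less than $y$. Hence
\begin{equation}\label{eq:blocks}
(n/y,n]=\bigsqcup_{r\ y\text{-rough}}r\cdot B(n/r),
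\end{equation}
and there are no divisibility relations between different blocks.

Call a function $F$ on $(0,\infty)$ \textit{$C$-regular} if it is a right-continuous step function, vanishes on $(0,1)$, and has total variation at most $C\Psi(X,y)$ on $(0,X]$ for every $X$.

\begin{lemma}\label{lem:variation}
The function $x\mapsto\log Z_{B(x)}(t)$ is $2\log(1+\lambda)$-regular, and the function $x\mapsto\EE_{B(x)}|A|$ is $4$-regular.
\end{lemma}

\begin{proof}
A smooth number $d$ belongs to $B(x)$ exactly when $d\le x<dy$. Adding or removing one element changes $\log Z$ by at most $\log(1+\lambda)$, which proves the first claim.

For the second, it suffices to show that $x\mapsto\PP_{B(x)}(d\in A)$ has total variation at most $4$ for each $d$. It vanishes outside $[d,dy)$, and on this interval it equals
\[\PP_{B(x)}(A\text{ has no proper divisor of }d)-\PP_{B(x)}(A\text{ has no divisor of }d).\]
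So it is enough to show that both terms are nondecreasing there.

Let $d\le x<x'<dy$, and let $S$ be the set of smooth numbers in $(x/y,x']$. Let $D$ be the set of divisors of $d$ in $S$, or the set of its proper divisors in $S$. Then $D$ and $W=S\cap(x/y,x'/y]$ are down-sets, while $V=S\cap(x,x']$ is an up-set disjoint from $D$. Since $B(x)=S\setminus V$ and $B(x')=S\setminus W$, parts (b) and (a) of Lemma \ref{lem:corr} give
\[\PP_{B(x)}(\cE(D))\le\PP_S(\cE(D))\le\PP_{B(x')}(\cE(D)).\qedhere\]
\end{proof}

We sum over the blocks using Legendre's sieve and Rankin's trick.

\begin{lemma}\label{lem:sieve}
If $F$ is $C$-regular, there is a number $c$, depending only on $F$ and $y$, such that for all $n\ge1$ and $0<\sigma\le1$,
\[\Bigl|\sum_{r\ y\text{-rough}}F(n/r)-cn\Bigr|\le Cn^\sigma\zeta(\sigma,y)^2.\]
\end{lemma}

\begin{proof}
Let $P=\prod_{p\le y}p$. The number of $y$-rough integers up to $X$ is $\Phi(X)=\sum_{d\mid P}\mu(d)\lfloor X/d\rfloor$. The fractional part of any $z>0$ is at most $z^\sigma$, so for all $X>0$,
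\[\Bigl|\Phi(X)-\frac{\varphi(P)}{P}X\Bigr|\le X^\sigma\zeta(\sigma,y).\]
Suppose $F$ jumps by $h_j$ at the point $x_j\ge1$. The sum in the lemma is $\sum_jh_j\Phi(n/x_j)$, and partial summation gives
\[\sum_j|h_j|x_j^{-\sigma}\le C\sigma\int_1^\infty\Psi(X,y)X^{-\sigma-1}\,dX=C\zeta(\sigma,y).\]
The result follows with $c=\frac{\varphi(P)}{P}\sum_jh_j/x_j$.
\end{proof}

\begin{proof}[Proof of the main theorem]
We may suppose that $\epsilon<\frac1{10}$. For $t\ge t_0$ the number $\gamma$ is bounded away from zero, and all implied constants below depend only on $t_0$ and $\epsilon$. Let $N$ be large, let $N/2\le n\le N$, and put
\[y=(\log N)^{2+\epsilon},\qquad\sigma=\tfrac12+\epsilon,\qquad S=(n/y,n].\]

An integer $a\le n/y$ has at most $\log N/\log2$ prime factors, while Chebyshev's bound shows that $\pi(\sqrt y)/\log N\to\infty$. By Lemma \ref{lem:bottom}, $\PP_{[a,n]}(a\in A)\ll N^{-11}$ for each such $a$. Removing these integers one at a time, in increasing order, we find
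\begin{equation}\label{eq:truncate}
\PP_n(A\subseteq S)=\frac{Z_S(t)}{Z_n(t)}=\prod_{a\le n/y}\left(1-\PP_{[a,n]}(a\in A)\right)=1-O(N^{-10}).
\end{equation}
With $N=n$ this proves (iv).

By \eqref{eq:blocks} and \eqref{eq:truncate},
\begin{align*}
\log Z_n(t)&=\sum_{r\ y\text{-rough}}\log Z_{B(n/r)}(t)+O(N^{-10}),\\
\EE_n|A|&=\sum_{r\ y\text{-rough}}\EE_{B(n/r)}|A|+O(N^{-9}).
\end{align*}
Our choice of $\sigma$ ensures that
\[\log\zeta(\sigma,y)\ll y^{1-\sigma}=(\log N)^{(2+\epsilon)(1/2-\epsilon)}=o(\log N).\]
Lemmas \ref{lem:variation} and \ref{lem:sieve} therefore give numbers $c_N(t)$ and $d_N(t)$, independent of $n$, such that
\begin{align*}
\tfrac1n\log Z_n(t)&=c_N(t)+O\left((1+|t|)N^{-1/2+2\epsilon}\right),\\
\tfrac1n\EE_n|A|&=d_N(t)+O\left(N^{-1/2+2\epsilon}\right).
\end{align*}
These estimates bound the oscillation of the left sides on $N/2\le n\le N$. Summing over successive dyadic ranges, both left sides converge as $n\to\infty$, with errors $O((1+|t|)n^{-1/2+2\epsilon})$ and $O(n^{-1/2+2\epsilon})$ respectively.

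The first limit is $\psi(t)$. The second left side is the derivative of the first with respect to $t$, and it converges uniformly on $[t_0,\infty)$. As $t_0$ is arbitrary, $\psi$ is continuously differentiable on $\mathbb R$ and the second limit is $\psi'(t)$. This proves (i) and (ii), with $2\epsilon$ in place of $\epsilon$.

Finally take $N=n$. Under $\PP_S$, the decomposition \eqref{eq:blocks} writes $|A|$ as a sum of independent variables, one for each rough $r$. The variable indexed by $r$ lies between $0$ and
\[\Psi(n/r,y)\le(n/r)^\sigma\zeta(\sigma,y).\]
Since $2\sigma>1$, the squares of these bounds sum to $O(n^{2\sigma}\zeta(\sigma,y)^2)=O(n^{1+3\epsilon})$. Hoeffding's inequality gives
\[\PP_S\left(\bigl||A|-\EE_S|A|\bigr|>n^{1/2+2\epsilon}\right)\ll\exp(-n^{\epsilon/2}).\]
We have already shown that $\EE_S|A|=n\psi'(t)+O(n^{1/2+2\epsilon})$. Together with \eqref{eq:truncate}, this proves (iii) with $3\epsilon$ in place of $\epsilon$. As $\epsilon$ is arbitrary and every estimate used is effective, the theorem follows.
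\end{proof}

\begin{thebibliography}{99}

\bibitem{An} R. Angelo, \textit{A Cameron and Erd\H{o}s conjecture on counting primitive sets}, Integers \textbf{18} (2018), Paper A25.

\bibitem{BS} J. van den Berg and J. E. Steif, \textit{Percolation and the hard-core lattice gas model}, Stochastic Process. Appl. \textbf{49} (1994), 179--197.

\bibitem{CE} P. J. Cameron and P. Erd\H{o}s, \textit{On the number of sets of integers with various properties}, Number theory (Banff, AB, 1988), de Gruyter, Berlin, 1990, 61--79.

\bibitem{Da} D. Davis, \textit{Forbidden subgraphs in divisor graphs and an Erd\H{o}s divisibility problem}, arXiv:2604.17613 (2026).

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \textit{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem{Ha} T. E. Harris, \textit{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

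\bibitem{Ho} W. Hoeffding, \textit{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{LPP} H. Liu, P. P. Pach and R. Palincza, \textit{The number of maximum primitive sets of integers}, Combin. Probab. Comput. \textbf{30} (2021), 781--795; arXiv:1805.06341.

\bibitem{McGP} N. McNew, \textit{On sets of integers which contain no three terms in geometric progression}, Math. Comp. \textbf{84} (2015), 2893--2910.

\bibitem{Mc} N. McNew, \textit{Counting primitive subsets and other statistics of the divisor graph of $\{1,2,\ldots,n\}$}, European J. Combin. \textbf{92} (2021), 103237; arXiv:1808.04923.

\end{thebibliography}

\end{document}
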